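\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{\bf Relaxation time of the $G/GI/n+GI$ queue,\\ uniformly in the number of servers and the load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the first-come-first-served queue with $n$ servers and impatient customers. Service times have a general light-tailed density, and patience times have hazard rates between $\eta$ and a fixed multiple of $\eta$. We prove that the system forgets its initial state, in total variation, at an exponential rate of at least $c\eta$. The constant $c$ depends neither on the number of servers nor on the arrival times, which may be arbitrary. For small $\eta$ the rate is at least $(1-o(1))\eta$, and this is optimal for every admissible service distribution. In particular, the relaxation time of the $M/GI/n+GI$ queue is at most $(1+o(1))/\eta$, uniformly over all sizes and loads. The slow convergence known for the overloaded Erlang A model is therefore the worst that can occur.
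\end{abstract}

\section{Introduction}

Call centers and similar service systems are usually staffed by means of steady-state formulas. These are useful only if the system forgets its initial state quickly. The time this takes is called the relaxation time \cite{BvD}. The main question is how it depends on the number of servers, the load and the impatience of the customers.

For exponential service times the answer is known. Gamarnik and Goldberg \cite{GG} found the limiting spectral gap of the $M/M/n$ queue in the regime of Halfin and Whitt \cite{HW}; see also \cite{NVM}. Van Leeuwaarden and Knessl \cite{vLK} did so for the Erlang A model \cite{GMR}, in which waiting customers abandon at rate $\eta$. They showed that an overloaded system with small $\eta$ has relaxation time close to $1/\eta$. These exact results rest on the spectral theory of one-dimensional processes. Gamarnik and Goldberg ask for bounds, uniform in $n$, for non-exponential service times.

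In that case much less is known. With phase-type service the Halfin--Whitt limit is a multi-dimensional diffusion \cite{DHT}. Dieker and Gao \cite{DG} proved that it is exponentially ergodic, and a Lyapunov function for the queues themselves is given in \cite{DDG}. Multiclass systems with exponential service are treated in \cite{AHP}. With general service, Kang and Ramanan \cite{KR} proved ergodicity for fixed $n$, and Atar et al.~\cite{AKKR} proved convergence of the fluid model under conditions on the hazard rate. Liu and Whitt \cite{LW1} proved loss of memory for the time-varying fluid model with exponential service. To our knowledge, none of this work yields a rate for the queue with general service and patience times that is uniform in $n$.

We obtain such a rate, with the optimal dependence on $\eta$. It holds for every $n$ and every sequence of arrival times, so no scaling regime has to be chosen. The difficulty is that the model is neither reversible nor monotone, and its stationary distribution is unknown.

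The proof couples two copies of the queue. When they are far apart, their difference solves a linear Volterra equation whose coefficients depend on the trajectories in an uncontrolled way. We show that this equation is stable for \emph{every} choice of the coefficients. Its noise is of the order of the square root of the difference, not of $\sqrt n$, and this is why $n$ drops out. When the copies are close, a second coupling makes their distance behave like a critical branching process.

Several tools are borrowed. The state description is that of Kiefer and Wolfowitz \cite{KW}. Convolution equations for many-server queues go back to Reed \cite{Reed} and, with abandonments, to Mandelbaum and Mom\v{c}ilovi\'c \cite{MM}. Our energy estimate is a frequency-domain relative of the quadratic Lyapunov functions in \cite{DG}. The second coupling is a variant of the Mineka coupling \cite{Lin}, and we measure its progress by a concave function of the distance, as in Eberle \cite{Eb}.

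Section~\ref{s:main} contains the results and Section~\ref{s:cases} three special cases. Section~\ref{s:volt} treats the Volterra equation. The proofs follow in Section~\ref{s:proofs}, and optimality is established in Section~\ref{s:sharp}.

\section{Main results}\label{s:main}

Customer $k$ arrives at time $a_k$, where $0\le a_1\le a_2\le\cdots\to\infty$ is an arbitrary deterministic sequence. Let $A(t)=\#\{k:a_k\le t\}$. The customer has a service time $S_k$ and a deadline $D_k$, equal to $a_k$ plus a patience time. These variables are all independent, and we assume the following.
\begin{itemize}
\item[(A1)] The service times have mean $1$ and a common density $f$, which is of bounded variation and decays at least exponentially.
\item[(A2)] Each patience time has a hazard rate with values in $[\eta,\kappa\eta]$, where $0<\eta\le1\le\kappa$.
\end{itemize}
Assumption (A1) covers, for example, all phase-type and uniform distributions. Any hazard rate bounded away from $0$ and $\infty$ satisfies (A2) for some $\eta$ and $\kappa$. Unless stated otherwise, \emph{constants $c$ and $C$ depend only on $f$ and $\kappa$}.

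Let $r^k_1\le\dots\le r^k_n$ be the \emph{release times}, at which the servers finish the work of the customers preceding $k$. The vector $r^1\ge0$ is the initial state. Customer $k$ is offered service at time
\[
T_k=\max(a_k,r^k_1).
\]
If $D_k>T_k$, the customer is served and $r_1^k$ is replaced by $T_k+S_k$. Otherwise the customer abandons at time $D_k$. Note that $T_k$ is nondecreasing in $k$. The workload vector at time $t$ is $W(t)=((r_i^{A(t)+1}-t)^+)_{i\le n}$.

\begin{theorem}\label{thm}
Consider two copies of the queue with the same arrival times and with initial release times in $[0,r]$. For each $t$ they can be coupled so that, outside an event of probability at most
\begin{equation}\label{main}
C\,\big(n/\eta+A(t)\big)\,e^{\eta r-\gamma t},
\end{equation}
they have the same workload vector, the same waiting customers and the same customers in service at all times after $t$. This holds
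\begin{itemize}
\item[\rm(i)] with $\gamma=c\eta$, for all $\eta\le1$;
\item[\rm(ii)] with $\gamma=(1-\eps)\eta$, for any $\eps\in(0,1)$ and all $\eta\le\eta_0(f,\kappa,\eps)$. In this case $C$ also depends on $\eps$.
\end{itemize}
\end{theorem}

For Poisson arrivals of rate $\lambda$ and identically distributed patience times, $W$ is a Markov process. Let $d(t)$ be the total variation distance between the law of $W(t)$ and the stationary law. In analogy with \cite{BvD,vLK}, define the relaxation time
\[
\tau=\inf\{T: d(t)=O(e^{-t/T})\text{ for every initial state}\}.
\]

\begin{corollary}\label{cor}
For the $M/GI/n+GI$ queue, $\tau\le C/\eta$ for all $n$ and $\lambda$. For fixed $f$ and $\kappa$,
\[
\sup_{n\ge1,\ \lambda>0}\tau\ \le\ \frac{1+o(1)}{\eta},\qquad \eta\to0 .
\]
If the system starts empty, then $d(t)\le C\big((n+\lambda)/\eta\big)^2e^{-c\eta t}$. The same bounds hold for the number of customers in the system.
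\end{corollary}

A warm-up period of order $\eta^{-1}\log((n+\lambda)/\eta)$ therefore always suffices. The exponent in Theorem~\ref{thm}(ii) cannot be improved for any service distribution.

\begin{proposition}\label{sharp}
Fix $f$, and let the patience times be exponential with a sufficiently small rate $\eta$. If the conclusion of Theorem~\ref{thm} holds for all arrival sequences with some exponent $\gamma$ and some constant in place of $C$, then $\gamma\le\eta+O(\eta^2)$.
\end{proposition}

Conditions like (A1) cannot be dropped altogether. Without an exponential tail even the infinite-server queue fails to converge exponentially. With deterministic service, a large overloaded system is nearly periodic \cite{LW2}.

Theorem~\ref{thm} follows from two coupling estimates. Mark the second copy by primes, and put
\[
u_k=\min(T_k,T_k'),\qquad \delta_k=|T_k-T_k'|,\qquad
m_k(s)=\#\{i:r_i^k>s\}-\#\{i:r_i'^{\,k}>s\}.
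\]
For customer $k$, the copy that offers service at time $u_k$ is called \emph{leading} and the other \emph{lagging}. For $u_{k-1}\le b\le u_k$, where $u_0=0$, we use the distance
\begin{equation}\label{dist}
y(k,b)=\int_b^\infty e^{\theta(s-b)}|m_k(s)|\,ds .
\end{equation}
The parameter $\theta>0$ is called \emph{admissible} if either $\theta\le\theta_0\eta$, or $\theta=(1-\eps)\eta$ and $\eta\le\eta_0(\eps)$. The constants $\theta_0$ and $\eta_0(\eps)$ are fixed in Section~\ref{s:volt}. In the second case other constants may depend on $\eps$. In both propositions below, expectations are conditional on the data of the first $k-1$ customers, and $y=y(k,u_k)$.

\begin{proposition}[Distant copies]\label{far}
Let $\theta$ be admissible and $L>0$. From customer $k$ on, give the two copies the same service times and deadlines. Let $k^*$ be the first index with $u_{k^*}>u_k+L$. Then
\[
\E\,y(k^*,u_k+L)\le C_1e^{-\theta L}y+C_1\eta^{-1/6}\big(y+\eta^{-1/3}\big)^{1/2},
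\]
where $C_1\ge1$ does not depend on $L$, on $\eta$ or on the admissible value of $\theta$.
\end{proposition}

\begin{proposition}[Nearby copies]\label{near}
Let $\theta$ be admissible and $M\ge2$, and put
\[
\psi(z)=\int_0^z e^{-\Lambda\min(v,2M)}\,dv .
\]
There are constants $C_2,c_2$ and a coupling of the data of customer $k$ such that
\[
\E\,\psi\big(y(k+1,u_k)\big)\le\psi(y)\qquad\text{whenever } y\le M,
\]
in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\Lambda=C_2\eta M\le1$;
\item[\rm(b)] $\theta M\le c_2$ and $\Lambda=C_2Me^{\kappa M}$.
\end{itemize}
\end{proposition}

\section{Three special cases}\label{s:cases}

\subsection{The Erlang A model}
Take exponential service and patience times and $\lambda=n-\beta\sqrt n$. In \cite{vLK} the limiting spectral gap is shown to be asymptotic to $\eta$, as $\eta\to0$, when $\beta<0$. It is of order $\eta$ when $\beta=O(\sqrt\eta)$. Corollary~\ref{cor} is thus asymptotically exact in the first range and has the right order in the second. For fixed $\beta>0$ the gap has a positive limit as $\eta\to0$, so there our bound is conservative.

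\subsection{The Halfin--Whitt regime with general service}
With $\lambda=n-\beta\sqrt n$ and fixed service and patience distributions, the relaxation time stays bounded as $n\to\infty$, uniformly in $\beta$. For the model with abandonments, this gives the uniform rate asked for in \cite{GG}. Unlike the bounds in \cite{GG}, ours concern the whole state and have a prefactor that grows polynomially with $n$.

\subsection{Time-varying and non-Poisson arrivals}
Suppose the arrival process is random and independent of the service and patience times. By conditioning, \eqref{main} holds with $\E A(t)$ in place of $A(t)$. This covers nonhomogeneous Poisson, renewal, batch and doubly stochastic input. The system may alternate between overload and underload in any manner.

\section{A Volterra equation and its properties}\label{s:volt}

Let $F$ be the distribution function of a generic service time $S$. Let $U=\sum_{j\ge0}F^{*j}$ be the renewal measure. It has a unit atom at $0$ and a density $\varrho=U*f$. By (A1) and the exponential form of the key renewal theorem \cite[Section VII.2]{As}, we can fix $\alpha\in(0,1]$ with
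\begin{equation}\label{ren}
f(s)+|\varrho(s)-1|\le Ce^{-2\alpha s},\qquad s\ge0 .
\end{equation}
Since $f$ has bounded variation, it is bounded away from zero on an interval $J=[\ell',\ell'+\ell]$ with $0<\ell\le\min(\ell',1)$.

Let $p:[0,\infty)\to[0,1]$ and $h:[0,\infty)\to[\eta,\kappa\eta]$ be arbitrary measurable functions. For a locally bounded input $\xi$, the equation
\begin{equation}\label{volt}
x(t)=\xi(t)-\int_0^t\big[h(s)(1-p(s))+\varrho(t-s)p(s)\big]x(s)\,ds
\end{equation}
has a unique locally bounded solution, because its kernel is bounded. We set $\xi=x=p=0$ and $h=\eta$ on $(-\infty,0)$.

\begin{proposition}\label{pvolt}
The following bounds hold uniformly in $p$ and $h$.
\begin{itemize}
\item[\rm(i)] With $I_j=[t-(j+1)/\eta,\ t-j/\eta]$,
\[
|x(t)|\le C\sum_{j\ge0}e^{-cj}\Big(\int_{I_j}|\xi(s)-\xi(t)|^6\,ds\Big)^{1/6}.
\]
\item[\rm(ii)] If $\xi=-U*g$ with $g$ bounded, and $\theta$ is admissible, then
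\[
|x(t)|\le|g(t)|+C\int_0^te^{-\theta(t-s)}|g(s)|\,ds .
\]
\end{itemize}
\end{proposition}

\subsection{A random walk representation}
Define
\[
e(t)=\xi(t)-\int_0^th(1-p)x\,ds,\qquad k=U*(px).
\]
Then $F*k=\varrho*(px)$ and $x=e-F*k$. Consequently
\begin{equation}\label{ek}
k=pe+(1-p)F*k,\qquad e(t)=\xi(t)-\int_0^th\,(e-k)\,ds .
\end{equation}
Consider a walker that moves to the left on the time axis in one of two modes.
\begin{itemize}
\item A \emph{sliding} walker moves continuously. It \emph{exits} to the jumping mode at rate $h(s)$ per unit distance.
\item A \emph{jumping} walker at $s$ \emph{enters} the sliding mode at $s$ with probability $p(s)$. Otherwise it jumps to $s-S$, with a fresh copy of $S$.
\end{itemize}
A slide from $s$ to $s'$ earns the reward $\xi(s)-\xi(s')$. By variation of constants in \eqref{ek},
\[
e(s)=\E\,[\xi(s)-\xi(s')+k(s')],
\]
where $s'$ is the exit point of a slide from $s$. The walker reaches the negative half-line after a number of slides and jumps with finite mean, and there $e$, $k$ and $\xi$ vanish. Hence $e(s)$ and $k(s)$ are the expected total rewards of a sliding and a jumping walker started at $s$.

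It follows that $x(t)$ is the difference of the expected rewards of two walkers: a sliding one started at $t$ and a jumping one started at $t-S$.

\subsection{Coalescence}
We couple these walkers so that they meet in the jumping mode at a point $t-\sigma$, with
\begin{equation}\label{coal}
\E\,e^{c\eta\sigma}\le C .
\end{equation}

The starting points of successive jumps are separated by at least the i.i.d.\ jump lengths. So the mean number of jumps that start in any unit interval is at most $U[0,1]$. By \eqref{ren}, the overshoot of a walker over any level therefore has a uniformly bounded exponential moment. Fix $z_0$ such that an overshoot exceeds $z_0$ with probability at most $1/2$.

Next fix $j$ and $w>z_0$ such that $\one_J^{*j}$ is bounded away from zero on $[w-z_0,w+\ell]$. Let a walker start in $[s-z_0,s]$, and put $I=[s-w-\ell,s-w]$. Stop the walker at its first exit, or at its $j$th landing if it has not yet been sliding, or as soon as it is to the left of $I$, whichever happens first. We claim that
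\begin{equation}\label{doeb}
\text{it stops in the jumping mode, with density at least $c\eta$ on three quarters of $I$.}
\end{equation}

A walker that is sliding anywhere between $s-w$ and $s$ exits with density at least $\eta e^{-\kappa(w+\ell)}$ on all of $I$. This proves \eqref{doeb} for a sliding start.

For a jumping start, draw $j$ jump lengths in advance. On the event that they all lie in $J$, the point $z$ to which they lead has density at least $c$ on $I$. When $z\in I$, the earlier points of the path lie in $[s-w,s]$, since $\ell'\ge\ell$. Let $\pi(z)$ be the conditional probability, given this event and $z$, that the walker makes all $j$ jumps without sliding. The stopping density at $z\in I$ is then at least
\[
c\,\pi(z)+c\,\eta\int_I(1-\pi).
\]
Either $\pi\ge1/2$ on three quarters of $I$, or the integral is at least $\ell/8$. This proves \eqref{doeb}.

The coupling proceeds in rounds. Let $s$ be the position of the leftmost walker, and run the other walker until it reaches or passes $s$. Then run both up to the stopping rule above, coupling their final states maximally. By \eqref{doeb}, the walkers meet with conditional probability at least $c\eta$ in each round. The distance $Z$ by which the leftmost position moves in a round has a uniformly bounded conditional exponential moment. For small enough $c'$, therefore,
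\[
\E\big[e^{c'\eta Z}\big(1-\tfrac12\one\{\text{meeting}\}\big)\big]\le1+Cc'\eta-\tfrac12c\eta\le1 .
\]
So the exponential of $c'\eta$ times the total distance covered, halved and stopped at the meeting, is a supermartingale. This gives \eqref{coal}.

\subsection{Proof of Proposition~\ref{pvolt}}
\emph{Part} (i). After the meeting the walkers earn the same rewards. Subtracting the constant $\xi(t)$ from $\xi$ changes no reward. Hence
\begin{equation}\label{nu}
|x(t)|\le\int|\xi(s)-\xi(t)|\,\nu(ds),
\end{equation}
where $\nu$ is the mean measure of the entry and exit points before the meeting. We omit the initial point $t$, which contributes nothing.

The exits of each walker have intensity at most $\kappa\eta$, and entries alternate with exits. The number of these points in $I_j$ thus has a bounded second moment. By \eqref{coal} and the Cauchy--Schwarz inequality,
\[
\nu(I_j)\le Ce^{-c_0j}
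\]
for a constant $c_0>0$.

An entry occurs either at an exit point or at a landing in a run of consecutive jumps. The landings of one run have intensity at most $\sup\varrho$. The mean number of runs that start in $[s,t]$ is at most $1+\kappa\eta(t-s)$. So $\nu$ has density at most $C(j+1)$ on $I_j$. H\"older's inequality on each $I_j$ turns \eqref{nu} into (i).

\medskip\noindent
\emph{Part} (ii). The function $x+g$ solves \eqref{volt} with input
\[
\int_0^t(1-p(s))\big(h(s)-\varrho(t-s)\big)g(s)\,ds .
\]
By superposition, a shift of time and \eqref{ren}, it is enough to prove
\begin{equation}\label{step}
|x(t)|\le Ce^{-\theta t}\quad\text{when }\ \xi(t)=\xi_\infty+\zeta(t)\ \ (t\ge0),\quad |\xi_\infty|\le C,\quad|\zeta(t)|\le Ce^{-2\alpha t}.
\end{equation}
Put $\theta_0=\frac12\min(c_0,\alpha)$ and suppose $\theta\le\theta_0\eta$. Then $|\xi(s)-\xi(t)|\le Ce^{-\theta s}$ for all $s\le t$, and \eqref{step} follows from \eqref{nu} and the bound on $\nu(I_j)$.

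Now let $\theta=(1-\eps)\eta$, with $\eta\le\alpha/2$ small. Write
\[
x_1=px,\qquad x_2=(1-p)x,\qquad v=\varrho-1,\qquad w(t)=\int_0^t(x_1+hx_2)\,ds-\xi_\infty .
\]
Equation \eqref{volt} becomes
\begin{equation}\label{en}
x_1+x_2+v*x_1+w=\zeta .
\end{equation}
Use the inner product $\langle f_1,f_2\rangle=\int_0^Te^{2\theta t}f_1f_2\,dt$ and its norm. By \eqref{ren}, $\|v*x_1\|\le C\|x_1\|$ and $\|\zeta\|\le C$.

The Laplace transforms satisfy $1+\hat v(z)=(1-\hat f(z))^{-1}-z^{-1}$. On the imaginary axis this has real part at least $1/2$, because $|\hat f|\le1$ there. Since $|\hat v(z-\theta)-\hat v(z)|\le C\theta$ on that axis, the real part is at least $1/4$ on the line $\operatorname{Re}z=-\theta$ when $\eta$ is small. Plancherel's theorem, applied to $e^{\theta t}x_1\one_{[0,T]}$, gives
\[
\langle x_1+v*x_1,x_1\rangle\ge\tfrac14\|x_1\|^2 .
\]
Take the inner product of \eqref{en} with $w'=x_1+hx_2$. Since $x_1x_2\ge0$ and $\eta\le h\le\kappa\eta$,
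\[
\tfrac12e^{2\theta T}w(T)^2+\tfrac14\|x_1\|^2+\eta\|x_2\|^2\le\theta\|w\|^2+C\eta\|x_2\|(\|x_1\|+1)+C\|x_1\|+C .
\]
By \eqref{en}, $\|w\|\le\|x_2\|+C\|x_1\|+C$. As $\eta-\theta=\eps\eta$, we obtain
\[
\tfrac12e^{2\theta T}w(T)^2+(\tfrac14-C\eta)\|x_1\|^2+\eps\eta\|x_2\|^2\le C\eta\|x_2\|(\|x_1\|+1)+C\|x_1\|+C .
\]
The first term on the right is at most $\eps\eta\|x_2\|^2+C\eps^{-1}\eta(\|x_1\|+1)^2$. For $\eta\le\eta_0(\eps)$ it follows that $e^{\theta T}|w(T)|+\|x_1\|\le C$. Finally, $|v*x_1(T)|\le Ce^{-\theta T}\|x_1\|$ by the Cauchy--Schwarz inequality. Now \eqref{en} gives \eqref{step}. \qed

\medskip
Note that every admissible $\theta$ satisfies $\theta\le\min(\eta,\alpha/2)$.

\section{Proofs}\label{s:proofs}

\subsection{Proof of Proposition~\ref{far}}
Shift time and relabel the customers so that $k=1$ and $u_1=0$. Condition on which of the customers already present have deadlines at or before time $0$. These are served in neither copy, and we discard them. Replace negative arrival and release times by $0$. This changes no offered service time, and (A2) still holds. Put $g=-m_1$ on $[0,\infty)$, so that $\int_0^\infty e^{\theta s}|g(s)|\,ds=y$.

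Call customer $j$ \emph{active} if $D_j>u_j$. The other customers abandon at the same time in both copies. For an active customer put
\[
v_j=\min(u_j+\delta_j,D_j),\qquad B_j=\one\{D_j\le u_j+\delta_j\}.
\]
This customer starts service at time $u_j$ in the leading copy. In the lagging copy the customer waits until $v_j$, and then abandons if $B_j=1$ and starts service if $B_j=0$. The variables $u_j$, $v_j$, $B_j$ depend only on the deadlines and on $S_1,\dots,S_{j-1}$.

\medskip\noindent
\emph{Step 1: the difference solves \eqref{volt}.} For the first copy, define three counting processes on $[0,t]$:
\begin{itemize}
\item $E(t)$ counts arrivals minus abandonments;
\item $K(t)$ counts service starts;
\item $H(t)$ counts initial release times and service completions.
\end{itemize}
No server idles while a customer waits, so $K=\min(E,H)$ and the queue length is $(E-H)^+$. Let $x=(E-H)-(E'-H')$, and let $q$ be the difference of the queue lengths. There is a measurable function $p$ with values in $[0,1]$ such that
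\begin{equation}\label{pq}
q=(1-p)x,\qquad K-K'=(H-H')+px .
\end{equation}
The customers waiting at time $t$ are those with $a_j\le t<D_j$ and $T_j>t$. Since $T_j$ and $T_j'$ are nondecreasing in $j$, the two sets of waiting customers are nested. Therefore
\begin{equation}\label{qcount}
|q(t)|=\#\{j\text{ active}:u_j\le t<v_j\}.
\end{equation}

Let $h(t)\in[\eta,\kappa\eta]$ be the average current hazard rate of the customers counted in \eqref{qcount}, or $\eta$ if there are none. Consider the filtration that knows all service times and reveals deadlines as they expire. In this filtration,
\[
E(t)-E'(t)=-\int_0^thq\,ds-Y(t),
\]
where $Y$ is a martingale with jumps bounded by $1$ and $d\langle Y\rangle\le\kappa\eta|q|\,dt$. Likewise, the counting process
\[
R(t)=\#\{j\text{ active}:B_j=1,\ v_j\le t\}
\]
has intensity at most $\kappa\eta|q|$.

On the service side, $H-H'=g+F*(K-K')+\mu$. Here $\mu(t)$ is the sum of $\one\{T_j+S_j\le t\}-F(t-T_j)$ over the customers served in the first copy, minus the same sum for the second. Solving this renewal equation with \eqref{pq} gives
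\[
H-H'=U*g+Z+\varrho*(px),\qquad Z=U*\mu .
\]
Hence $x$ solves \eqref{volt} with $\xi=-U*g-Y-Z$.

Write $U(z)=U[0,z]$, with $U(z)=0$ for $z<0$, and $G_j(z)=U(z-S_j)-\E\,U(z-S)$. Then $Z=Z_1+Z_2$, where
\[
Z_1(t)=\sum_{j\text{ active}}\pm\big[G_j(t-u_j)-G_j(t-v_j)\big],\qquad
Z_2(t)=\sum_{j\text{ active}}\pm B_j\,G_j(t-v_j).
\]
The signs record which copy leads. Given all deadlines, both are sums of martingale differences in $j$.

\medskip\noindent
\emph{Step 2: the noise is small.} In this step $\|\cdot\|_i$ is the $L^i(\Prob)$ norm. Put
\[
\mathfrak m=1+\sup_{0\le t\le L}\Big\|\int_t^{t+1}|x|\,ds\Big\|_6 .
\]
This is finite, since only finitely many customers arrive by time $L+1$. We use Burkholder's inequality \cite{Bu}: a martingale $X$ started at $0$ satisfies
\[
\E|X|^6\le C\,\E\big[\langle X\rangle^3+\sup|\Delta X|^6\big].
\]
For $0\le s\le t\le L+1$ it gives
\[
\|Y(t)-Y(s)\|_6^2+\|R(t)-R(s)\|_3\le C\mathfrak m\,(1+\eta(t-s)).
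\]
It also shows that a sum of martingale differences has $L^6$ norm at most $C(1+\|\sum_j\omega_j\|_3)^{1/2}$ if their conditional second and sixth moments are bounded by $\omega_j$.

For $z\ge0$ we have
\[
G_j(z)=\one\{S_j\le z\}+\int_0^z\big[\varrho(s-S_j)-\varrho(s)\big]\,ds,
\]
where $\varrho=0$ on the negative half-line. By \eqref{ren} the integrand is at most $Ce^{-\alpha(s-S_j)^+}$ in absolute value, and this bound has total integral at most $C(1+S_j)$. Since $\E[(1+S)^5e^{\alpha S}]<\infty$, we get
\begin{equation}\label{G}
\E|G_j(z')-G_j(z)|^i\le C\int_{z^+}^{z'^+}e^{-\alpha s}\,ds,\qquad z\le z',\quad i=2,6 .
\end{equation}
By \eqref{qcount} and \eqref{G}, the sums $\sum_j\omega_j$ for $Z_1(t)$ and for $Z_2(t)-Z_2(s)$ are at most
\[
C\int_0^te^{-\alpha(t-z)}|q(z)|\,dz\qquad\text{and}\qquad C\int_{[0,t]}e^{-\alpha(s-z)^+}dR(z),
\]
respectively. Their $L^3$ norms are at most $C\mathfrak m$ and $C\mathfrak m(1+\eta(t-s))$. Altogether,
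\begin{equation}\label{noise}
\|(Y+Z)(t)-(Y+Z)(s)\|_6\le C\big[\mathfrak m\,(1+\eta(t-s))\big]^{1/2}.
\end{equation}
This remains true for $s<0$, because $Y+Z$ vanishes on $(-\infty,0]$.

Proposition~\ref{pvolt} holds for every $p$ and $h$, so we may apply it to each sample path. Use part (ii) for the input $-U*g$, and part (i) with \eqref{noise} for the input $-Y-Z$. Since $I_j$ has length $1/\eta$,
\[
\Big\|\int_t^{t+1}|x|\,ds\Big\|_6\le Ce^{-\theta t}y+C\eta^{-1/6}\mathfrak m^{1/2},\qquad 0\le t\le L .
\]
Taking the supremum over $t$ yields $\mathfrak m\le C(y+\eta^{-1/3})$. As $|q|\le|x|$ and $\theta\le\alpha/2$, it follows that
\begin{equation}\label{qend}
\mathcal Q:=\E\int_0^{L+1}e^{-\alpha(L-z)^+}|q(z)|\,dz\le Ce^{-\theta L}y+C\eta^{-1/6}(y+\eta^{-1/3})^{1/2}.
\end{equation}

\medskip\noindent
\emph{Step 3: the final distance.} For $s\ge L$,
\[
m_{k^*}(s)=m_1(s)+\sum_{j\text{ active},\,u_j\le L}\pm\Big[\one\{u_j\le s<u_j+S_j\}-(1-B_j)\one\{v_j\le s<v_j+S_j\}\Big].
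\]
The term $m_1$ contributes at most $e^{-\theta L}y$ to $y(k^*,L)$. We show that the sum contributes at most $C\mathcal Q$ in expectation. Average the $j$th term over $S_j$, and put
\[
V_j=\int_{u_j}^{\min(v_j,L+1)}e^{-\alpha(L-z)^+}dz .
\]
By \eqref{qcount}, $\E\sum_jV_j\le\mathcal Q$. By \eqref{ren}, a service interval that starts at $z$ contributes on average at most $Ce^{\theta(z-L)^+-\alpha(L-z)^+}$. There are three cases.
\begin{itemize}
\item Suppose $v_j-u_j\le1$ and $B_j=0$. The indicators differ only on $[u_j,v_j)$ and on its translate by $S_j$. The contribution is at most $CV_j$.
\item Suppose $v_j-u_j\le1$ and $B_j=1$. The contribution is at most $Ce^{-\alpha(L-v_j)^+}$. The sum of these terms has mean at most $C\,\E\int_0^{L+1}e^{-\alpha(L-z)^+}dR(z)\le C\mathcal Q$.
\item Suppose $v_j-u_j>1$. The first indicator contributes at most $CV_j$, and so does the second if $v_j\le L+1$.
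\end{itemize}
It remains to treat the second indicator when $v_j>L+1$ and $B_j=0$. It contributes at most $Ce^{\theta(u_j+\delta_j-L)}$. Condition on the earlier customers and on $D_j>L+1$. Then $B_j=0$ has probability at most $e^{-\eta(u_j+\delta_j-L-1)}$. Since $\theta\le\eta$, the conditional mean contribution is at most $C$. On the conditioning event $V_j\ge1$, so this is again at most $CV_j$.

Together with \eqref{qend}, this proves the proposition. \qed

\subsection{Proof of Proposition~\ref{near}}
Take $u_k=0$, and write $\delta=\delta_k$ and $\hat y=y(k+1,0)$. Both vectors of release times are sorted, so
\begin{equation}\label{sorted}
y=\sum_{i=1}^n\Big|\int_{(r_i^k)^+}^{(r_i'^{\,k})^+}e^{\theta s}\,ds\Big| .
\end{equation}
For any other pairing of the release times the right-hand side is an upper bound. The first term is $\Phi(\delta)=\int_0^\delta e^{\theta s}ds$. In particular $\delta\le y\le M$.

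Give the customer the same deadline in both copies. Let $d=\min(\delta,\ell/2)$, and note that $d\ge c\delta/M$. By the choice of $J$, the service distribution is a mixture in which the uniform distribution on $J$ has some weight $q_0>0$. With probability $1-q_0$, use one service time $S$ from the other component in both copies. With probability $q_0$, give the leading copy a uniform time $S\in J$, and give the lagging copy the time $S-d+\ell B$, where $B=\one\{S-d<\ell'\}$. The latter time is again uniform on $J$, and $\Prob(B=1)=d/\ell$.

If $D_k\le0$, nothing changes, so condition on $D_k>0$. With a probability $\pi_1\le\kappa\eta\delta$, only the leading copy serves the customer, and then $\hat y-y\le Se^{\theta S}$. With probability $1-\pi_1\ge e^{-\kappa M}$, both copies serve the customer. Then only the first term of \eqref{sorted} changes. We choose the constants so that $\theta M\le1$ in both cases (a) and (b). This gives
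\begin{align}
\hat y-y&\le(e^{\theta S}-1)\Phi(\delta)\le C\theta\delta\,Se^{\theta S}&&\text{for equal service times},\label{i1}\\
\hat y-y&\le e^{\theta S}\Phi(\delta-d+\ell B)-\Phi(\delta)\le-d+\ell B+C\theta(\delta+B)&&\text{for the uniform component}.\label{i2}
\end{align}
Let $\varphi(z)=(\psi(y+z)-\psi(y))/\psi'(y)$. This function is increasing and concave, and $\varphi(z)\le z$. It equals $(1-e^{-\Lambda z})/\Lambda$ on $[-y,M]$, and $\varphi(z)\le(1+z)/\Lambda$ for $z\ge0$. We must show that $\E\varphi(\hat y-y)\le0$.

\medskip\noindent
\emph{Case} (a). Take $C_2\ge2\kappa$, so that $\pi_1\le1/2$. For $|z|\le1$ in the domain of $\varphi$, we have $\varphi(z)\le z-c\Lambda z^2$ and $\varphi'(z)\le e$. The variable $-d+\ell B$ has mean $0$ and variance at least $d\ell/2$. Since $\theta\le\eta$, \eqref{i1} and \eqref{i2} give
\[
\E\varphi(\hat y-y)\le C\eta\delta-c\Lambda d\le(C-c\,C_2)\,\eta\delta .
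\]
This is nonpositive when $C_2$ is large.

\medskip\noindent
\emph{Case} (b). If $c_2$ is small, the right-hand side of \eqref{i2} is at most $-d/2$ when $B=0$, an event of probability at least $1/2$. When $B=1$ it is bounded by a constant. Hence
\[
\E\varphi(\hat y-y)\le\frac{C\delta}{\Lambda}+(1-\pi_1)\Big(C\theta\delta-\frac{q_0d}4\Big)\le\frac{C\delta}\Lambda-\frac{c\,e^{-\kappa M}\delta}{M},
\]
again for small $c_2$. This is nonpositive when $C_2$ is large. \qed

\subsection{Proof of Theorem~\ref{thm}}
\emph{Step 1: choice of parameters.} Let $M=C_0\eta^{-1/3}$ with $C_0\ge2$. Put $\chi=e^{-2\Lambda M}$, so that $\chi\le\psi'\le1$. Let $y^*$ denote the distance at the end of the step in Proposition~\ref{far}. For $y>M$,
\begin{equation}\label{contr}
\E y^*\le C_1\big(e^{-\theta L}+(2/C_0)^{1/2}\big)y .
\end{equation}
We choose $C_0,\theta,L,\Lambda$ and a rate $\rho$ such that Proposition~\ref{near} applies, $L\le C/\eta$, $\chi\ge c$, and
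\begin{equation}\label{rho}
\rho\le\chi\theta,\qquad \E\psi(y^*)\le e^{-\rho L}\psi(y)\quad\text{for }y>M .
\end{equation}

For part (i), fix $C_0$ with $C_1(2/C_0)^{1/2}\le1/4$. Case (a) of Proposition~\ref{near} applies when $\eta$ is below some constant $\eta_1$, and then $\Lambda M=O(\eta^{1/3})$. For $\eta\ge\eta_1$ the value of $M$ is bounded. So case (b) applies with $\theta=c_1\eta$, if the constant $c_1\le\theta_0$ is small enough. We use this $\theta$ in both ranges. In both, $\Lambda M\le C$.

Choose $L$ with $C_1e^{-\theta L}=1/4$. Then \eqref{contr} and Jensen's inequality give
\[
\E\psi(y^*)\le\psi(y/2)\le(1-\chi/2)\psi(y).
\]
Thus \eqref{rho} holds with $\rho=c\eta$.

For part (ii), take $\theta=(1-\eps)\eta$. Choose $L$ with $e^{\eps\theta L}=4C_1$, and then $C_0$ with $(2/C_0)^{1/2}=e^{-\theta L}$. This $C_0$ does not depend on $\eta$. For small $\eta$ case (a) applies and $\chi\ge\max(1/2,1-\eps)$. Therefore
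\[
\E\psi(y^*)\le\E y^*\le4C_1e^{-\theta L}\psi(y),
\]
and \eqref{rho} holds with $\rho=(1-\eps)\theta$.

\medskip\noindent
\emph{Step 2: the copies approach each other.} Put $t_0=(1-\eps)t$, where $\eps=1/2$ in part (i). We may assume $t\ge2L/\eps$ and $r\le t-1$, since otherwise \eqref{main} exceeds $1$ for a suitable $C$. Start from $(k,b)=(1,0)$ and repeat the following.
\begin{enumerate}
\item Increase $b$ to $\min(u_k,t_0)$. Stop if $b=t_0$.
\item If $y(k,b)\le M$, couple customer $k$ as in Proposition~\ref{near} and move to $(k+1,b)$. Otherwise apply Proposition~\ref{far} and move to $(k^*,b+L)$. Stop if now $b\ge t_0$.
\end{enumerate}
Each customer receives fresh data with the correct law in each copy, so this is a coupling. It stops after at most $A(t_0)+1$ repetitions, at a pair $(k_0,b)$ with $t_0\le b\le t_0+L$.

The quantity $e^{\rho b}\psi(y(k,b))$ is a supermartingale along this procedure. For move 2 this follows from Proposition~\ref{near} and \eqref{rho}. For move 1, note that $y(k,b+s)\le e^{-\theta s}y(k,b)$. Moreover $s\mapsto e^{\rho s}\psi(e^{-\theta s}y)$ is nonincreasing, because $\theta z\psi'(z)\ge\chi\theta\psi(z)$. The final distance $\bar y=y(k_0,b)$ therefore satisfies
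\begin{equation}\label{ybar}
\E\bar y\le\chi^{-1}e^{-\rho t_0}y(1,0)\le C(n/\eta)\,e^{\eta r-\rho t_0}.
\end{equation}

\medskip\noindent
\emph{Step 3: exact coupling.} For $k\ge k_0$, use equal deadlines and couple the completion times $T_k+S_k$ and $T_k'+S_k'$ maximally. Say that customer $k$ \emph{fails} if the customer is served in only one copy, or in both with different completion times. By (A2) and the bounded variation of $f$, the conditional probability of failure is at most $C_3\delta_k\Prob(D_k>u_k)$. We take $C_3\ge1$.

Let $z_k=\int_{u_k}^\infty|m_k|\,ds$, so that $z_{k_0}\le\bar y$. By \eqref{sorted} with $\theta=0$, we have $\delta_k\le z_k$. Until the first failure $z_k$ is nonincreasing, and each served customer reduces it by at least $\delta_k$.

Suppose that $\bar y\le1/(2C_3)$. Until the first failure, the conditional probability that customer $k$ fails is then at most
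\[
2C_3\,\E\big[\delta_k\one\{k\text{ is served in both copies without failing}\}\big].
\]
Summing over $k$, the conditional probability of any failure is at most $2C_3\bar y$.

Now consider the event on which $\bar y\le1/(2C_3)$, no failure occurs, and in both copies the first $A(t)$ service times are at most $t-t_0-L-1$. Since $t-t_0-L\ge\eps t/2$, its complement has probability at most
\begin{equation}\label{bad}
C\,\E\bar y+CA(t)e^{-\alpha\eps t}.
\end{equation}

On this event all entries of $r^{k_0}$ and $r'^{\,k_0}$ are at most $t$. This is clear if $k_0=1$. Otherwise, the copy that leads for customer $k_0-1$ has started all its services by time $b$, so its release times are at most $t-1$. A release time beyond $t$ in the other copy would force $\bar y\ge1$. It follows that all customers $k<k_0$ have left both copies by time $t$.

The vectors $(\max(r_i^k,t))_i$ and $(\max(r_i'^{\,k},t))_i$ thus agree for $k=k_0$. They agree for all later $k$ by induction, because each served customer replaces the smallest entry by the same value in both. In particular $\max(T_k,t)=\max(T_k',t)$ for all $k\ge k_0$. So the two copies coincide after time $t$.

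By \eqref{ybar} and \eqref{bad}, we obtain \eqref{main} with $\gamma=\min((1-\eps)\rho,\alpha\eps)$. This is at least $c\eta$ in part (i). In part (ii) it equals $(1-\eps)^3\eta$ for small $\eta$, and it remains to rename $\eps$. \qed

\subsection{Proof of Corollary~\ref{cor}}
A customer leaves no later than $D_k+S_k$. The system is therefore dominated by an infinite-server queue, which empties infinitely often, and a stationary version exists by regeneration. Let $r'$ be its largest release time at time $0$. For $0<\beta<1$ with $\beta\eta\le\alpha$, summing over the past arrivals gives
\[
\E e^{\beta\eta r'}\le1+\lambda\int_0^\infty\E\,e^{\beta\eta(D_1-a_1+S-s)}ds\le1+C_\beta\lambda/\eta .
\]
Apply Theorem~\ref{thm} conditionally on this state and on the future arrival times. Using $\min(1,z)\le z^\beta$, we find
\[
d(t)\le C_\beta\,(n/\eta+\lambda t)^\beta(1+\lambda/\eta)\,e^{\beta\eta r-\beta\gamma t}.
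\]
The same coupling bounds the distance for the number in the system. Taking $\beta=\alpha/2$ in part (i) gives the first and third assertions. Taking $\beta=1-\eps$ in part (ii) gives the second. \qed

\section{Optimality of the exponent}\label{s:sharp}

We prove Proposition~\ref{sharp}. Here $\eta<\alpha$ is fixed, and constants may depend on $\eta$. Take $n=1$ and Poisson arrivals with a large rate $\lambda$. Start the workload at $W(0)=1$ or at $W(0)=2$. An arrival is served with probability $e^{-\eta W}$, so
\begin{equation}\label{ode}
\frac d{dt}\E e^{\eta W(t)}=-\eta\,\E e^{\eta W(t)}+\lambda(\E e^{\eta S}-1)+\eta\,\Prob(W(t)=0).
\end{equation}

While $W\le1$, every customer with patience exceeding $1$ is served. Suppose $W(t)=0$, and look at the last time before $t$ at which $W\ge1$. We see that for some integer $j\ge1$, such customers bring at most $j$ units of work during $(t-j,t]$. They arrive at rate $\lambda e^{-\eta}$, so a Chernoff bound gives $\Prob(W(t)=0)\le Ce^{-c\lambda}$. By \eqref{ode}, the values of $\E e^{\eta W(t)}$ for the two initial states differ by at least
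\[
ce^{-\eta t}-Ce^{-c\lambda}.
\]

The same generator computation and Jensen's inequality show that $\mu(t)=\E e^{\alpha W(t)}$ satisfies
\[
\mu'\le-\alpha\mu+\alpha+C\lambda\mu^{1-\eta/\alpha}.
\]
Hence $\mu\le C\lambda^{\alpha/\eta}$. Now average \eqref{main} over the arrival times and apply H\"older's inequality. This gives
\[
ce^{-\eta t}-Ce^{-c\lambda}\le C\lambda\big((1+\lambda t)e^{-\gamma t}\big)^{1-\eta/\alpha}.
\]
Take $t=\sqrt\lambda$ and let $\lambda\to\infty$. We conclude that $\gamma\le\eta/(1-\eta/\alpha)$. \qed

\end{document}
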